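\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\vv}{{\mathfrak v}}

\title{KW-sections for Vinberg's $\theta$-groups via lifting of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an almost simple algebraic group over an algebraically closed field $k$, and let $\theta$ be an automorphism of $G$ of finite order.
Suppose that the characteristic of $k$ divides neither the order of $\theta$ nor that of the Weyl group.
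We give a short proof, with no division into cases, that the associated $\theta$-group has a KW-section.
In particular we recover Levy's theorem for types $G_2$, $F_4$ and $D_4$ in characteristic different from 2 and 3, without classifying any automorphisms or computing any little Weyl groups.
\end{abstract}

\section{Introduction}

Let $G$ be an almost simple algebraic group over an algebraically closed field $k$ of characteristic $p\geq 0$, with Lie algebra $\g$ and Weyl group $W$.
Fix an automorphism $\theta$ of $G$ of finite order $m$, not divisible by $p$, and a primitive $m$-th root of unity $\zeta\in k$.
Writing $\g(i)$ for the $\zeta^i$-eigenspace of $d\theta$, we obtain a grading
$$\g=\bigoplus_{i\in{\mathbb Z}/m{\mathbb Z}}\g(i).$$
The connected group $G(0)=(G^\theta)^\circ$ acts on $\g(1)$, and this representation is called a $\theta$-group.
Its invariants were described by Vinberg \cite{vin} over ${\mathbb C}$ and by Levy \cite{thetagroups} in good positive characteristic.
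Let $\cc\subset\g(1)$ be a {\it Cartan subspace}, that is, a maximal commutative subspace of semisimple elements, and let $W_\cc=N_{G(0)}(\cc)/Z_{G(0)}(\cc)$ be the {\it little Weyl group}.
Then $k[\g(1)]^{G(0)}$ restricts isomorphically onto $k[\cc]^{W_\cc}$, and is a polynomial ring.

A {\it KW-section} is an affine subspace $\vv\subset\g(1)$ for which the restriction map $k[\g(1)]^{G(0)}\rightarrow k[\vv]$ is an isomorphism.
The first examples are due to Kostant \cite{kostant} for $m=1$ and to Kostant and Rallis \cite{kostrall} for $m=2$, and Popov \cite{popov} conjectured that one always exists.
In characteristic zero Panyushev proved this when $G(0)$ is semisimple \cite{pansemislice}, and when $\theta$ is N-regular, meaning that $\g(1)$ meets the regular nilpotent orbit \cite{panslice}.
Levy then settled the classical gradings \cite{thetagroups} and types $G_2$, $F_4$ and $D_4$ \cite{levy}, and Reeder, Levy, Yu and Gross \cite{rlyg} settled type $E$.
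These three papers share one strategy.
They list the gradings of positive rank, determine $W_\cc$ for each, and find in each case an N-regular subgroup with the same little Weyl group, to which Panyushev's theorem applies.
We know of no earlier proof which avoids such a case analysis.

Here we prove the following (see Thm.~\ref{main}); its last assertion is the main theorem of \cite{levy}.

\begin{theo}
If $p$ is zero or does not divide $m|W|$, then $\g(1)$ contains a KW-section.
In particular, if $p\neq 2,3$ then every $\theta$-group of type $G_2$, $F_4$ or $D_4$ has a KW-section.
\end{theo}

Let $\pi:\g(1)\rightarrow k^r$ be the map given by the basic invariants.
It is enough to find a nilpotent element at which $d\pi$ is surjective (Sect.~5).
As there are only finitely many nilpotent orbits, this will follow if a general line $t\mapsto tv$ in $k^r$ lifts to a formal arc in $\g(1)$.
The line does lift to $\cc$ after extracting a root of $t$.
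We remove the fractional powers of $t$ by conjugating with a cocharacter of $G(0)$ (Sect.~4), and an alcove argument lets us choose the cocharacter so that no pole is created (Sect.~3).

Several of the ingredients are old.
The passage from a nilpotent element to a section is Kostant's contraction argument; for its use in more general representations see \cite[\S 8.8]{pv} and \cite{panslice}.
Moving an element of finite order by the affine Weyl group is the idea behind Kac coordinates \cite[Ch.~8]{kacbook}, \cite[\S 2]{rlyg}.
Conjugating by a cocharacter evaluated at a root of $t$ is familiar from twisted loop algebras \cite[Ch.~8]{kacbook} and from the construction of maximal tori over ${\mathbb C}((t))$, cf.~\cite{kl}.
What we believe to be new is the arc lifting statement, Lemma~\ref{arc}, and its application to Popov's conjecture.

{\it Notation.}
From now on $p$ is zero or does not divide $m|W|$.
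The condition `prime to $p$' is empty if $p=0$.
The cocharacter lattice of a torus $T$ is $Y(T)$, written additively.
An element $x\in\g$ has {\it weight} $i$ for a cocharacter $\lambda$ if $\Ad\lambda(a)x=a^ix$ for all $a\in k^\times$.
For a finite-dimensional vector space $V$ we put $V[[t]]=V\otimes k[[t]]$.

\section{Preparation}

If $p>0$, our assumption implies that $p$ is odd and very good for $G$.
The universal covering of $G$ is therefore separable, and $\theta$ lifts to it with the same order \cite[9.16]{steinberg}.
Passing to the covering changes neither $\g(1)$ nor the image of $G(0)$ in ${\rm GL}(\g(1))$.
So we may assume that $G$ is simply-connected, in which case it satisfies the standard hypotheses of \cite{thetagroups}.
We use the following general results.

\begin{itemize}
\item[(A)] $\Lie(G(0))=\g(0)$ \cite[9.1]{borel}, and $\theta$ stabilizes some Borel subgroup $B$ of $G$ and some maximal torus $T$ of $B$ \cite[7.5]{steinberg}.

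\item[(B)] There are finitely many nilpotent $G$-orbits in $\g$, and the tangent space to such an orbit at a point $x$ is $[\g,x]$ \cite{richardson}, \cite[\S 2]{jantzen}.

\item[(C)] The group $W_\cc$ is finite, restriction $k[\g(1)]^{G(0)}\rightarrow k[\cc]^{W_\cc}$ is an isomorphism, and this ring is generated by $r=\dim\cc$ algebraically independent homogeneous elements \cite[Thms.~7 and 8]{vin}, \cite[Thm.~2.20 and Prop.~4.22]{thetagroups}.
\end{itemize}

Fix such generators $f_1,\ldots,f_r$ of $k[\g(1)]^{G(0)}$, of degrees $d_1,\ldots,d_r\geq 1$, and let
$$\pi=(f_1,\ldots,f_r):\g(1)\rightarrow k^r.$$
By (C), $\pi|_\cc$ is the quotient of $\cc$ by $W_\cc$.
The next two lemmas are well known, and we include their proofs for completeness.
The first uses an argument of Richardson \cite{richardson}.

\begin{lemma}\label{nilp}
(a) The nilpotent elements of $\g(1)$ form finitely many $G(0)$-orbits.

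(b) If $e\in\g(1)$ is nilpotent, then $e$ has weight $b$ for some cocharacter $\nu$ of $G(0)$ and some integer $b>0$.
\end{lemma}

\begin{proof}
(a) Let ${\cal O}$ be a nilpotent $G$-orbit and let $Z$ be an irreducible component of ${\cal O}\cap\g(1)$.
It is stable under the connected group $G(0)$.
For $x\in Z$ we have
$$T_xZ\subset[\g,x]\cap\g(1)=[\g(0),x]\subset T_x(G(0)\cdot x).$$
Hence every orbit in $Z$ is open in $Z$, so $Z$ is a single orbit.
Now apply (B).

(b) We may assume that $e\neq 0$.
The stabilizer $P$ of the line $ke$ in $G(0)$ acts on this line by a character $\chi$.
By (a), infinitely many multiples of $e$ lie in one orbit, so $\chi(P)$ is infinite.
Thus $\chi$ is non-trivial on $P^\circ$, hence on a maximal torus of $P^\circ$.
Take a cocharacter $\nu$ of this torus with $b=\langle\chi,\nu\rangle>0$.
\end{proof}

\begin{lemma}\label{reps}
There is a positive multiple $n$ of $|W_\cc|$, prime to $p$, such that every element of $W_\cc$ has a representative $g\in N_{G(0)}(\cc)$ with $g^n=1$.
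\end{lemma}

\begin{proof}
The subspace $\cc$ lies in $\Lie(T')$ for some maximal torus $T'$ of $G$.
As the maximal tori of $Z_G(\cc)$ are conjugate, each coset in $N_G(\cc)/Z_G(\cc)$ meets $N_G(T')$.
So $W_\cc$ is a subquotient of $W$, and its order is prime to $p$.

Let $w\in W_\cc$.
Since $w$ acts semisimply on $\cc$, the semisimple part $h$ of any representative of $w$ is again a representative.
The closure $D$ of $\langle h\rangle$ is diagonalizable, so $D=D^\circ\times F$ with $F$ finite of order prime to $p$.
The group $D^\circ$ acts trivially on $\cc$ because $W_\cc$ is finite.
Hence $w$ has a representative in $F$.
Let $n$ be the product of $|W_\cc|$ and the orders of the representatives so obtained.
\end{proof}

We fix such an $n$, and a primitive $n$-th root of unity $\xi\in k$.

\section{Cocharacters with small weights}

The following lemma is where the root system of $G$ enters the proof.

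\begin{lemma}\label{small}
Let $g\in G(0)$ satisfy $g^n=1$.
Then $g=\lambda(\xi)$ for some cocharacter $\lambda$ of $G(0)$ whose weights on $\g$ all lie between $-n$ and $n$.
\end{lemma}

\begin{proof}
Let $T\subset B$ be as in (A), let $\Phi=\Phi(G,T)$ and let $S=(T^\theta)^\circ$, so that $Y(S)=Y(T)^\theta$.
The sum $\delta$ of the positive coroots belongs to $Y(S)$, and $\langle\alpha,\delta\rangle\neq 0$ for all $\alpha\in\Phi$.
Therefore $Z_G(S)=T$, and so $S$ is a maximal torus of $G(0)$.
Since $g$ is semisimple and $G(0)$ is connected, we may assume after conjugation in $G(0)$ that $g\in S$.
Then $g=\lambda_0(\xi)$ for some $\lambda_0\in Y(S)$.

Put $y=\lambda_0/n\in Y(T)\otimes{\mathbb R}$.
The hyperplanes $\langle\alpha,\cdot\rangle=j$, for $\alpha\in\Phi$ and $j\in{\mathbb Z}$, cut this space into alcoves, which are permuted by $\theta$.
For all small $\epsilon>0$ the points $y+\epsilon\delta$ lie in one and the same open alcove $A$.
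These points are fixed by $\theta$, so $\theta(A)=A$.
Moreover $y\in\overline{A}$.

The closed alcove $\overline{A}$ meets each orbit of the affine Weyl group exactly once \cite[4.8]{hum}, and the orbit of $0$ is the coroot lattice.
So $\overline{A}$ contains exactly one point $\mu$ of the coroot lattice.
By uniqueness $\theta(\mu)=\mu$, that is, $\mu\in Y(S)$.
The values of any root on $\overline{A}$ lie in an interval of length one, whence
$$|\langle\alpha,y-\mu\rangle|\leq 1\quad\mbox{for all }\alpha\in\Phi.$$
Thus $\lambda=\lambda_0-n\mu$ has the required weights, and $\lambda(\xi)=\lambda_0(\xi)=g$.
\end{proof}

\section{Lifting of arcs}

Let $\cc^\circ$ be the set of points of $\cc$ with trivial stabilizer in $W_\cc$, and let $\Omega=\pi(\cc^\circ)$.
As $W_\cc$ is finite and acts faithfully, $\Omega$ is a dense open subset of $k^r$ and $\cc^\circ\rightarrow\Omega$ is an \'etale Galois covering with group $W_\cc$.

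\begin{lemma}\label{arc}
For each $v\in\Omega$ there exists $x(t)\in\g(1)[[t]]$ such that $\pi(x(t))=tv$ and $x(0)$ is nilpotent.
\end{lemma}

\begin{proof}
We first lift $tv$ to $\cc$.
A polynomial which is non-zero at $v$ is non-zero at $tv$, so $tv$ is a $k((t))$-point of $\Omega$.
It therefore lifts to a point of $\cc^\circ$ over a Galois extension of $k((t))$ whose degree $d$ divides $|W_\cc|$.
Since $d$ is prime to $p$ and $k$ is algebraically closed, this extension is totally and tamely ramified, hence equal to $k((t^{1/d}))$.
It is thus contained in $k((s))$, where $s^n=t$.
We obtain $c(s)\in\cc\otimes k((s))$ with
$$\pi(c(s))=s^nv.$$
As $k[\cc]$ is integral over $k[\cc]^{W_\cc}$, the coordinates of $c(s)$ are integral over $k[[t]]$, so $c(s)\in\cc[[s]]$.
Also $c(0)=0$, since the fibre of $\pi|_\cc$ over $0$ is the orbit $\{0\}$.

The points $c(\xi s)$ and $c(s)$ lie in the same fibre of the covering, so $c(\xi s)=w\cdot c(s)$ for some $w\in W_\cc$.
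By Lemmas~\ref{reps} and \ref{small}, $w$ is represented by $\lambda(\xi)$, where $\lambda$ is a cocharacter of $G(0)$ with weights between $-n$ and $n$.
Write
$$c(s)=\sum_{j\geq 1}\,\sum_{i=-n}^{n}c_{ij}s^j,\quad\mbox{where $c_{ij}\in\g(1)$ has weight $i$ for $\lambda$.}$$
The equation $c(\xi s)=\Ad\lambda(\xi)\,c(s)$ says that $c_{ij}=0$ unless $i\equiv j$ modulo $n$.
Now set
$$x=\Ad\lambda(s)^{-1}c(s)=\sum_{j\geq 1}\,\sum_{i=-n}^{n}c_{ij}s^{j-i}.$$
Every exponent $j-i$ which occurs is a multiple of $n$, and is at least $1-n$.
It is therefore a {\it non-negative} multiple of $n$, and so $x\in\g(1)[[t]]$.
Since $\pi$ is $G(0)$-invariant, $\pi(x)=\pi(c(s))=tv$.
Finally, $x(0)=\sum_{j=1}^nc_{jj}$ is a sum of vectors of positive weight for $\lambda$, hence is nilpotent.
\end{proof}

\begin{corollary}\label{smooth}
There is a nilpotent element $e\in\g(1)$ such that $d\pi_e:\g(1)\rightarrow k^r$ is surjective.
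\end{corollary}

\begin{proof}
Let $v\in\Omega$ and let $x(t)=x_0+x_1t+\ldots$ be as in Lemma~\ref{arc}.
Comparing coefficients of $t$ in $\pi(x(t))=tv$ gives $d\pi_{x_0}(x_1)=v$.
So the images of the maps $d\pi_e$, for $e$ nilpotent, cover $\Omega$.
The image of $d\pi_e$ depends only on the $G(0)$-orbit of $e$, so by Lemma~\ref{nilp}(a) only finitely many subspaces of $k^r$ arise in this way.
As $\Omega$ is dense, one of them is $k^r$.
\end{proof}

\begin{example}
Let $G$ be of type $G_2$, with simple roots $\alpha_1$ (short) and $\alpha_2$, and let $\alpha_0=-3\alpha_1-2\alpha_2$.
Let $\lambda\in Y(T)$ take the value 1 on both simple roots, and let $\theta$ be conjugation by $\lambda(\zeta)$, where $m=6$.
Then $G(0)=T$, $\g(1)=\{\sum_{i=0}^2 z_ie_{\alpha_i}\}$ and $\pi=z_0z_1^3z_2^2$.
For $v=1$ we can take $n=6$ and $c(s)=s(e_{\alpha_0}+e_{\alpha_1}+e_{\alpha_2})$.
The weights of $\lambda$ on $\g(1)$ are $-5,1,1$, and the construction gives $x(t)=e_{\alpha_1}+e_{\alpha_2}+te_{\alpha_0}$.
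\end{example}

\section{Construction of the section}

\begin{theorem}\label{main}
Let $G$ be almost simple, let $\theta$ be an automorphism of $G$ of order $m$, and suppose that $p$ is zero or does not divide $m|W|$.
Then $\g(1)$ contains a KW-section.
In particular, this holds for every automorphism of order prime to $p$ in types $G_2$, $F_4$ and $D_4$, provided that $p\neq 2,3$.
\end{theorem}

\begin{proof}
Choose $e$ as in Cor.~\ref{smooth}, and $\nu$, $b$ as in Lemma~\ref{nilp}(b).
Let $k^\times$ act linearly on $\g(1)$ by $\sigma(a)=a^b\Ad\nu(a)^{-1}$.
Then
$$\sigma(a)e=e\quad\mbox{and}\quad f_i\circ\sigma(a)=a^{bd_i}f_i.$$
Consequently the linear form $(df_i)_e$ vanishes on each weight space of $\sigma$ other than that of weight $bd_i$.
Since $d\pi_e$ is surjective, there are $u_1,\ldots,u_r\in\g(1)$ with $(df_i)_e(u_j)=\delta_{ij}$.
These equations are preserved if $u_j$ is replaced by its component of weight $bd_j$, so we may assume that $\sigma(a)u_j=a^{bd_j}u_j$.

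Let $\vv=e+ku_1+\ldots+ku_r$.
The $u_j$ are linearly independent, so $k[\vv]=k[z_1,\ldots,z_r]$ and $f_i$ restricts to
$$F_i=f_i(e+z_1u_1+\ldots+z_ru_r).$$
Give $z_j$ the degree $d_j$.
Applying $\sigma(a)$ shows that $F_i$ is homogeneous of degree $d_i$, and its linear part is $z_i$ by the choice of the $u_j$.
Hence
$$F_i=z_i+\mbox{(a polynomial in those $z_j$ with $d_j<d_i$)}.$$
By induction on $d_i$, each $z_i$ lies in $k[F_1,\ldots,F_r]$.
So restriction $k[f_1,\ldots,f_r]\rightarrow k[\vv]$ is a surjection between polynomial rings in $r$ variables, and is therefore an isomorphism.

For the last assertion, the Weyl groups of types $G_2$, $F_4$ and $D_4$ have orders $2^2\cdot 3$, $2^7\cdot 3^2$ and $2^6\cdot 3$ respectively.
\end{proof}

\begin{rk}
(a) The theorem is not a formal consequence of (C) and Lemma~\ref{nilp}.
Let ${\mathbb C}^\times$ act on ${\mathbb C}^2$ with weights $2$ and $-3$.
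The invariants are generated by $z_1^3z_2^2$, the diagonal plays the role of $\cc$ with $W_\cc$ cyclic of order 5, and the null cone consists of three orbits.
But the differential of $z_1^3z_2^2$ vanishes on the null cone, so there is no section.
What fails is Lemma~\ref{small}: with $n=5$, every cocharacter taking $\xi$ to $\xi^3$ has a weight greater than 5.

(b) The proof does not provide the lists of gradings and little Weyl groups obtained in \cite{levy} and \cite{rlyg}.
In types other than $G_2$, $F_4$ and $D_4$ there may also be good primes dividing $|W|$.
Such primes are treated in \cite{thetagroups} and \cite{rlyg}, but not here, since we need the covering $\cc^\circ\rightarrow\Omega$ to have degree prime to $p$.
\end{rk}

\end{document}
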